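\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{\mathsf K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bs}{\mathbf s}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\large\bf On Dual Actions for Higher Spin Fields\\ of Any Symmetry Type and Mass in $(A)dS_d$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive dual actions for free bosonic fields in $(A)dS_d$ with an arbitrary Young diagram and an arbitrary mass, including all massless and partially massless values. One first-order action relates the diagram whose first column has height $p$ to the diagram whose first column has height $d-1-p$. The dual action contains no negative powers of the curvature or of the mass. Its flat massless limit is taken exactly and consists of the known flat space dual actions and of fields without local degrees of freedom. Totally symmetric massless fields are worked out as an example.
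\end{abstract}

\section{Introduction}

A free field usually has several covariant descriptions, related by Hodge dualization of the little group indices \cite{CF,TC,CH}. Such a duality holds off shell if both actions follow from a common parent action \cite{FT}. For massless fields in flat space, parent actions were found in \cite{BCH} for totally symmetric tensors and in \cite{BP} for any symmetry type. In $(A)dS_d$, Matveev and Vasiliev \cite{MV} dualized totally symmetric massless fields of spin $s\geq2$ by eliminating the frame-like field algebraically. Their action is singular at zero curvature, and they related it to that of \cite{BCH} by a stationary phase argument.

Later work at the level of actions has dealt with low spins. Massive dualities were studied in \cite{Z05,GKMU}, and the dual massless graviton in $(A)dS_d$ in \cite{BBB}. Boulanger, Campoleoni and Cortese \cite{BCC} then gave dual actions with a regular flat limit for massless, partially massless and massive spin two. For general Young diagrams the dualities in $(A)dS_d$ were classified by Hinterbichler \cite{H}, but on shell, by comparing gauge invariant operators. To our knowledge they have not been derived from an action.

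Here we construct the parent action and the dual action for every bosonic Young diagram and every mass. We prove that the dual action is the original action written for the dual diagram, and we take its flat limit without any approximation. The main tool is a family of algebraic operators $K_r(n)$ on tensor-valued $r$-forms. They give the flat space action of any massless field in closed form. They also obey an inversion relation, which is responsible for the duality, and a triangular decomposition, which is responsible for the passage to $(A)dS_d$.

Several ingredients are borrowed. The flat space frame-like theory is Skvortsov's \cite{Sk1,Sk2}. Radial reduction followed by a rescaling of fields was used in \cite{BS,HW}, and Skvortsov's equations were reduced radially in \cite{BIS}. Gauge invariant frame-like actions for massive symmetric, two-row and two-column fields are due to Zinoviev \cite{Z08}, who also proposed using such actions as parent ones \cite{Z05}. The Stueckelberg shift of the dual field is that of \cite{BCC}. The exterior calculus of the Appendix is modelled on \cite{IU}, and $K_r(n)$ are close relatives of the Sklyanin minors \cite{Mol}.

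In Section~2 we introduce the operators $K_r(n)$ and treat totally symmetric massless fields. Section~3 contains the general result and its proof. Section~4 summarizes the result and its scope. The algebraic properties of $K_r(n)$ are proved in the Appendix.

\section{Totally symmetric massless fields}

\subsection{Frame-like formulation}

We first fix notation in an arbitrary dimension $D$. Let $\theta^a$ be the background frame 1-forms and $\iota_a$ the interior products, $\{\iota_a,\theta^b\}=\delta_a^b$. Fields are forms with values in a module $V$ of traceless tensors, whose Young diagram $\nu$ has $q$ rows. The Lorentz generators on $V$ obey
$$
[F_{ab},F_{cd}]=\eta_{bc}F_{ad}-\eta_{ac}F_{bd}-\eta_{bd}F_{ac}+\eta_{ad}F_{bc}.
$$
We write $\la\;,\,\ra$ for the invariant symmetric scalar product of $V$-valued forms in which $\theta_a$ and $\iota_a$ are conjugate. Conjugation, with integration by parts understood, is denoted by $\dagger$. Set
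\begin{gather}
\Theta=\tfrac12\theta^a\theta^bF_{ab},\qquad G_a=\theta^bF_{ab},\notag\\
X_a(n)=\Theta\,\iota_a+nG_a+n(n-1)\theta_a .
\end{gather}
The Lorentz covariant differential satisfies $\nabla^2=\Lambda\Theta$, where $\Lambda=-\lambda^2$ for $AdS$ space of radius $\lambda^{-1}$ and $\Lambda>0$ for $dS$ space.

Define an operator on $r$-forms, polynomial in a parameter $n$, by
\begin{equation}\label{Kdef}
K_r(n)\,\theta_{a_1}\cdots\theta_{a_r}v=X_{a_1}(n-r+1)\cdots X_{a_{r-1}}(n-1)X_{a_r}(n)\,v,\qquad v\in V.
\end{equation}
The Appendix proves the following three properties.

\smallskip\noindent
(K1) $K_r(n)$ is well defined, Lorentz invariant and symmetric.

\smallskip\noindent
(K2) $X_{a_1}(1)\cdots X_{a_r}(r)=\iota_{a_1}\cdots\iota_{a_r}\Theta^r$, and $\Theta^{q+1}=0$. Hence $K_r(r)=0$ for $r>q$.

\smallskip\noindent
(K3) For $q\leq r\leq D-q$ put
\begin{equation}
\K_r=K_r(r)\quad\text{if } r=q,\qquad \K_r=\partial_nK_r(n)\big|_{n=r}\quad\text{if } r>q .
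\end{equation}
Then $\K_r$ is invertible, and there is a number $\Gamma_r\neq0$ such that
\begin{equation}\label{inv}
\K_r*\K_{D-r}=\Gamma_r\,* .
\end{equation}
Here the Hodge star is defined by $\la*\alpha,\beta\ra=[\alpha,\beta]$, where $[\alpha,\beta]$ is the coefficient of the volume form in $\alpha\wedge\beta$, with the $V$ indices contracted.

\smallskip
Now let $D=d\geq4$ and $\nu=(s-1)$ with $s\geq2$. The operator $\K_1$ has eigenvalues $s-1$, $-1$, $-(s+d-3)$ on the components $(s)$, $(s-1,1)$, $(s-2)$ of a 1-form. The operator $\K_2$ is
$$
\K_2\,\theta_a\theta_bv=\big[2(G_a+\theta_a)(G_b+\theta_b)+\iota_a\Theta\,(G_b+3\theta_b)\big]v .
$$
Put
\begin{equation}\label{symconst}
\kappa=(s-1)(s+d-4),\qquad \beta=\frac{2s}{s-1},\qquad \ep M^2=-\Lambda\kappa,\qquad \ep=\pm1 .
\end{equation}
The massless spin $s$ field is described by a 1-form $e$ and a 2-form $Y$ with the action
\begin{equation}\label{symparent}
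S[e,Y]=\int\Big(\la Y,\nabla e\ra-\tfrac12\la Y,\K_2^{-1}Y\ra+\tfrac12\ep\beta M^2\la e,\K_1e\ra\Big).
\end{equation}
This is the frame-like action of \cite{LV}, with the Lorentz connection traded for $Y$. We derive it in Section~3.2. As a check on the mass-like term, let $e$ be symmetric, transverse and traceless. Then $\nabla e$ lies in the component $(s,1)$, where $\K_2=2s$. Also $\int\la\nabla e,\nabla e\ra=-\int\la e,(\Box-\Lambda(s+d-2))e\ra$. The field equation becomes $\Box e=\lambda^2[(s-2)(s+d-3)-s]\,e$, which has Fronsdal's value of the mass.

\subsection{Dual action}

For $\Lambda\neq0$ the field $e$ is auxiliary in \eqref{symparent}. Eliminating it gives
\begin{equation}\label{MVaction}
S[Y]=-\frac12\int\Big(\la Y,\K_2^{-1}Y\ra+\frac{\ep}{\beta M^2}\la\nabla^\dagger Y,\K_1^{-1}\nabla^\dagger Y\ra\Big).
\end{equation}
This is the dual action of \cite{MV}, up to conventions and to the normalization of the singular term, which here is fixed by the check above.

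Introduce a 3-form $W$ and a 2-form $T$ by
\begin{equation}
Y=\nabla^\dagger W-\ep MT .
\end{equation}
This is a Stueckelberg substitution, because a shift of $W$ can be absorbed into $T$. Since $\nabla^2=-\ep M^2\Theta/\kappa$, we have $\nabla^\dagger Y=-\ep MZ$ with $Z=\nabla^\dagger T+\kappa^{-1}M\Theta^\dagger W$. The singular factor therefore cancels:
\begin{equation}\label{symdual}
\widetilde S[W,T]=-\frac12\int\Big(\la Y,\K_2^{-1}Y\ra+\frac{\ep}{\beta}\la Z,\K_1^{-1}Z\ra\Big).
\end{equation}
For $s=2$ this is the construction of \cite{BCC}.

\subsection{Flat limit}

In \eqref{symdual} one can simply set $M=0$. Then $Y=d^\dagger W$ and $Z=d^\dagger T$, so the two fields decouple. The first term is the action of \cite{BCH} for the $(d-3)$-form $*W$. By \eqref{inv}, the second term is proportional to $\la d{*T},\K_{d-1}d{*T}\ra$. We show in Section~3.1 that all its solutions are locally pure gauge. The relation found in \cite{MV} by stationary phase is thus an exact limit, up to a decoupled field without local degrees of freedom.

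\section{Arbitrary symmetry type and mass}

\subsection{Massless fields in flat space}

Let $q\leq p\leq D-1-q$. For a $V$-valued $p$-form in $D$-dimensional flat space consider
\begin{equation}\label{flat}
S_p[e]=\frac12\int\la de,\K_{p+1}\,de\ra .
\end{equation}
We establish three facts about this action.

\paragraph{Gauge symmetry.} The action is invariant under
\begin{equation}\label{flatgauge}
\delta e=d\xi+\eta,\qquad N_p\,\eta=0,\qquad N_p:=K_p(p+1).
\end{equation}
Indeed, $K_{p+1}(n)\theta_a=X_a(n-p)K_p(n)$ and $X_a(1)=\iota_a\Theta$. Differentiating at $n=p+1$ gives $\K_{p+1}\theta_a\eta=\iota_a\Theta K_p'(p+1)\eta$. So $\K_{p+1}d\eta$ is a divergence, and $d^\dagger\K_{p+1}d\eta=0$.

\paragraph{The case $p+q\leq D-2$.} Here \eqref{flat} is the standard action of the massless field whose diagram is $\nu$ with a column of height $p$ attached on the left.

We use the following results of \cite{Sk1,Sk2}, reviewed in Section~2 of \cite{BP}. Let $V^+$ be the module obtained by extending the first column of $\nu$ to height $p+1$, and put $j=p+1-q$. The field is described by $e$ and a $V^+$-valued $q$-form $\omega$, with the action $\la de+\frac12\sigma\omega\,|\,\omega\ra$. In it, $\sigma\omega=\varsigma\wedge\omega$, where $\varsigma\neq0$ is the invariant $j$-form with values in $\mathrm{Hom}(V^+,V)$. The pairing $\la H|\omega\ra$ is the contraction of $H\wedge\omega$ with the unique invariant tensor in $\W^{p+q+1}\otimes V\otimes V^+$. The constraint $de+\sigma\omega=0$ can be solved for $\omega$ for every $e$, that is, $\sigma$ is onto.

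Let $\varsigma^{aI}$ be the components of $\varsigma$, with $|I|=j-1$. The image of $\theta_a\varsigma^{aI}$ in $\W^1\otimes V$ contains only diagrams occurring in $V^+\otimes\W^{j-1}$. These have at least $q+1$ rows, so the only possibility is $\nu$ with a box added in row $q+1$. Then \eqref{eigen} gives $G_a\varsigma^{aI}=-q\,\theta_a\varsigma^{aI}$. When \eqref{Kdef} is applied to $\varsigma$, the terms with $\iota_a$ drop out by antisymmetry. Therefore
$$
K_j(n)\,\varsigma=\gamma(n)\,\varsigma,\qquad \gamma(n)=\prod_{m=n-j+1}^{n}m(m-1-q),
$$
and $\gamma$ has a simple zero at $n=p+1$.

This has two consequences. First, $N_p\,\sigma\zeta=0$ for every $V^+$-valued $(q-1)$-form $\zeta$, so \eqref{flatgauge} contains the Lorentz-like shifts of \cite{Sk2}. Second, by (K2),
$$
\K_{p+1}\,\theta_{a_1}\cdots\theta_{a_q}\varsigma=\gamma'(p+1)\,\iota_{a_1}\cdots\iota_{a_q}\Theta^q\varsigma .
$$
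Thus $\la H,\K_{p+1}\sigma\omega\ra$ is a contraction of $H\wedge\omega$ with the invariant tensor $\Theta^q\varsigma$. It is a multiple of $\la H|\omega\ra$, and the multiple is non-zero because $\K_{p+1}$ is invertible. Skvortsov's action is therefore proportional to $\int\la de+\frac12\sigma\omega,\K_{p+1}\sigma\omega\ra$. Eliminating $\sigma\omega$ gives $-S_p$.

\paragraph{The case $p+q=D-1$.} Here there are no local degrees of freedom. The field equation says that $\K_{p+1}de=*\alpha$ with a closed $q$-form $\alpha$. For $q=0$ this is a constant. Otherwise $\alpha=d\zeta$ locally, and \eqref{inv} and (K2) give
$$
de\propto *\K_q\,d\zeta=\pm\, d(*\Theta^q\wedge\zeta).
$$
In this case $V^+\cong V\otimes\det$ and $\varsigma=*\Theta^q$. The proof of $N_p\sigma\zeta=0$ given above still applies, so $e$ is of the pure gauge form \eqref{flatgauge}.

\medskip
Finally, (K2) shows that $\la df,\K_q\,df\ra$ is a total derivative for any $(q-1)$-form $f$.

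\subsection{Frame-like formulation in $(A)dS_d$}

Let $\bs=(s_1,\dots,s_p)$ be a Young diagram whose first two columns have heights $p$ and $q$, with $p+q\leq d-1$. This is the condition for $\bs$ to label a representation of $O(d-1)$. Let $V$ be the $(d+1)$-dimensional tensor module with diagram $\nu=(s_1-1,\dots,s_p-1)$, which has $q$ rows. We call the extra direction $u$, with $\eta_{uu}=1$, and put hats on $(d+1)$-dimensional operators. Under the Lorentz group $V=\bigoplus_kV_k$, where $\nu_i\geq k_i\geq\nu_{i+1}$ and each $k$ occurs once.

The operator $P=\theta^aP_a$, $P_a=F_{au}$, obeys $P^2=-\Theta$ and adds or removes one box of $k$. To a matrix element $V_k\to V_{k'}$ we assign the weight $x=\frac12(C_{k'}-C_k)$, where $C_k=\sum_ik_i(k_i+d-2i)$ is the Casimir operator. We write $P=\sum_xP_x$ accordingly. Adding a box to row $i$ has weight $x=k_i+\frac{d+1}2-i$, and removing the same box has weight $-x$. Since $i\leq q$, all weights satisfy
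$$
|x|>|y_0|,\qquad y_0:=\tfrac{d-1}{2}-p .
$$
So the operator
\begin{equation}
B(n)=\theta^aB_a(n)=\sum_x\frac{P_x}{x+\frac{d+1}2-n}
\end{equation}
is regular at $n=p+1$. We write $B=B(p+1)=\sum_xB_x$, where $B_x=P_x/(x+y_0)$.

If $k''\neq k$, all two-step paths from $k$ to $k''$ carry the same pair of weights. Hence the matrix element of $B^2$ between them is proportional to that of $P^2$, and vanishes. Thus $B^2$ preserves each $V_k$. Since $P=\frac12[C,B]+y_0B$, it follows that
\begin{equation}\label{PB}
\{P,B\}=2y_0B^2 .
\end{equation}

\paragraph{Triangular decomposition.} By \eqref{eigen}, $(G_a+(n-1)\theta_a)B^a(n)=-P$. Using $\hat G_a=G_a+\theta_uP_a$ and $\hat G_u=-P$, we find for $v\in V$
\begin{equation}\label{key}
\big(\hat X_u(n)-\hat X_a(n)B^a(n)\big)v=n\,\theta_u\,c(n)\,v,\qquad c(n)=n-1-P_aB^a(n).
\end{equation}
The operator $c(n)$ is Lorentz invariant, so it is a number $c_k(n)$ on each $V_k$.

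Let $H_0$ and $H_1$ be forms of degrees $r$ and $r-1$ without $\theta_u$. From \eqref{Kdef}, \eqref{key} and $\hat X_a\theta_u=-\theta_uX_a$ we obtain
\begin{align*}
\hat K_r(n)\big(\theta_u-B(n)\big)H_1&=n\,\theta_u\,c(n)K_{r-1}(n-1)H_1,\\
\hat K_r(n)H_0&=K_r(n)H_0+\theta_u(\dots).
\end{align*}
Since $\hat K_r(n)$ is symmetric, these equations give
\begin{equation}\label{gauss}
\hat K_r(n)=L(n)^\dagger\big[K_r(n)\oplus n\,c(n)K_{r-1}(n-1)\big]L(n),\qquad L(n)=1+B(n)\iota_u .
\end{equation}
The two blocks act on the components $H_0$ and $H_1$ of $H_0+\theta_uH_1$.

At $r=n=p+1$ the left-hand side vanishes, hence so do both blocks. Differentiating in $n$, and writing $L=L(p+1)$, we get
\begin{equation}\label{gauss2}
\hat\K_{p+1}=L^\dagger\,\cK^{(0)}L,\qquad \cK^{(0)}=\bigoplus_k\big(\K_{p+1}\oplus\beta_k\K_p\big).
\end{equation}
If $k$ has fewer than $p$ rows, $\beta_k=(p+1)c_k(p+1)$. If $k$ has $p$ rows, then $K_p(p)\neq0$, so $c_k(p+1)=0$ and $\beta_k=(p+1)c_k'(p+1)$. All $\beta_k$ are non-zero because $\hat\K_{p+1}$ is invertible. They are explicit, since \eqref{gauss} with $r=d+1$ gives $nc_k(n)=\hat\Gamma_\nu(n)/\Gamma_k(n-1)$ in terms of the polynomials \eqref{det}.

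Next take $r=p$, $n=p+1$ in \eqref{gauss}. It shows that $\mathcal Z:=L\ker\hat N_p$ consists of the forms $\eta_0+\theta_u\eta_1$ such that
\begin{equation}\label{Z}
N_p\,\eta_{0,k}=0\ \text{ for all }k,\qquad N_{p-1}\,\eta_{1,k}=0\ \text{ if $k$ has fewer than $p$ rows}.
\end{equation}
The components $\eta_{1,k}$ with $p$ rows are unrestricted.

\paragraph{Radial reduction.} Write the flat metric in $d+1$ dimensions as $e^{2\tau}(d\tau^2+ds^2)$, where $ds^2$ is the unit de Sitter metric, and put $\theta_u=d\tau$. On a form $e^{(y-y_0)\tau}E(x)$, with $V$ indices referred to the polar orthonormal frame, the differential acts as
$$
d_y=\nabla+P+(y-y_0)\theta_u .
$$
The Lagrangian \eqref{flat} carries the factor $e^{(d+1-2(p+1))\tau}=e^{2y_0\tau}$, so it pairs the modes $y$ and $-y$. The massless field equation for the mode $y$ is therefore
\begin{equation}\label{radial}
d_{-y}^\dagger\,\hat\K_{p+1}\,d_yE=0 .
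\end{equation}
It is invariant under $\delta E=d_y\xi+\eta$ with $\hat N_p\eta=0$.

Rename $LE$ as $E=e+\theta_uf$, where $e$ is a $p$-form and $f$ is a $(p-1)$-form. (For a scalar, $p=0$, the field $f$ is absent.) Using \eqref{PB}, one finds for $Q_y=Ld_yL^{-1}$
\begin{equation}\label{Qy}
Q_y=\nabla+\sum_x(x+y)B_x-(y+y_0)B^2\iota_u+(y-y_0)\theta_u ,
\end{equation}
and \eqref{radial} becomes $Q_{-y}^\dagger\cK^{(0)}Q_yE=0$.

This operator is not symmetric, but for generic $y$ a diagonal factor makes it so. Let $\cJ$ multiply $V_k$ by $\cJ_k$, and multiply the $\theta_u$ components by an additional factor $(y_0+y)/(y_0-y)$. We fix $\cJ_\nu=1$ and require
$$
\cJ_k/\cJ_{k'}=(x+y)/(x-y)
$$
whenever $k'$ is $k$ with one more box, of weight $x$. This is consistent, because the weight of a box does not depend on the order in which boxes are added. Then $\cJ Q_y=Q_{-y}\cJ$, and $\cJ$ commutes with $\cK^{(0)}$. Hence the action $\frac12\int\la Q_yE,\cJ\cK^{(0)}Q_yE\ra$ has the field equation \eqref{radial}, and is invariant under $\delta E=Q_y\xi+\eta$ with $\eta\in\mathcal Z$.

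For curvature $\Lambda$, the algebraic terms of \eqref{Qy} acquire a factor $\sqrt\Lambda$. Nilpotency of $Q_y$ and gauge invariance are local identities, polynomial in $\sqrt\Lambda$. They therefore hold also for imaginary $\sqrt\Lambda$, which corresponds to a timelike radial direction and to $AdS_d$.

\paragraph{Real form.} Let the mass parameter $w=-\Lambda y^2$ be real. Define $\mu(x)\geq0$ and $\ep(x)=\pm1$ by
\begin{equation}
\ep(x)\,\mu(x)^2=w+\Lambda x^2,\qquad M=\mu(y_0),\qquad\ep_0=\ep(y_0).
\end{equation}
Rescale the $V_k$ components of all forms by $g_k$, where $g_\nu=1$ and $g_k/g_{k'}=\mu(x)/(\sqrt\Lambda\,(x+y))$. Rescale the $\theta_u$ components by an additional factor $M/(\sqrt\Lambda\,(y_0+y))$. Then $\cJ_kg_k^2$ is the sign $\ep_k=\prod\ep(x)$, the product being over the boxes of $\nu$ missing from $k$. We arrive at the real action
\begin{equation}\label{action}
S_{\bs}[E]=\frac12\int\la QE,\cK\,QE\ra,\qquad \cK=\cK_0\oplus\cK_1=\bigoplus_k\ep_k\big(\K_{p+1}\oplus\ep_0\beta_k\K_p\big),
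\end{equation}
where
\begin{equation}\label{Q}
Q=\cD-MB^2\iota_u-\ep_0M\theta_u,\qquad \cD=\nabla+\sum_{x>0}\mu(x)\big(B_x-\ep(x)B_{-x}\big).
\end{equation}
The rescaling preserves $\mathcal Z$, so
\begin{equation}\label{gauge}
Q^2=0,\qquad \delta E=Q\xi+\eta,\quad\eta\in\mathcal Z .
\end{equation}
We derived \eqref{gauge} for generic $\Lambda$ and $w$. By continuity it holds for all real values. Where $\mu(x)=0$ the sign $\ep(x)$ is arbitrary, since it only changes the relative sign of decoupled parts of the action.

For generic $w$ the field equations of \eqref{action} are those of a radially reduced massless field. This is the standard description of the massive field of spin $\bs$ and weight $\Delta=\frac{d-1}2+y$ \cite{BIS,AG}. At $\Lambda=0$, $w$ is the mass squared. To $e_k$ we attach the diagram $l=(k_1+1,\dots,k_p+1)$, and to $f_k$ with $k_p=0$ the diagram $l=(k_1+1,\dots,k_{p-1}+1,0)$. Together they run once over $s_i\geq l_i\geq s_{i+1}$. The other $f_k$ are removed by the shifts \eqref{Z}.

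For $\Lambda\neq0$, one of the couplings $\mu(x)$, $M$ vanishes precisely when
\begin{equation}\label{PM}
w=-\Lambda\big(s_i-t-i+\tfrac{d-1}2\big)^2,\qquad 1\leq t\leq s_i-s_{i+1}.
\end{equation}
These are the known values $\Delta=d-1+s_i-i-t$ \cite{BIS,AG,H}. The action then splits into two summands. The one with $l_i>s_i-t$ is the Stueckelberg form of the partially massless field of depth $t$, which is massless for $t=1$.

For example, take $\bs=(s)$ with $s\geq2$ and $t=1$. This summand contains only $k=(s-1)$. There $\cD=\nabla$, $\ep_0M^2=-\Lambda\kappa$, $B^2=\Theta/\kappa$ and $c(n)=n-1-(s-1)/(n+s-3)$. This gives the constants \eqref{symconst} and, in the gauge $f=0$, the action \eqref{symparent} with $Y$ eliminated.

\subsection{Dual action}

Introduce $Y=Y_0+\theta_uY_1$ of total degree $p+1$ and $U=W+\theta_uT$ of total degree $p+2$. The parent action and the dual action are
\begin{align}
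S[E,Y]&=\int\Big(\la Y,QE\ra-\tfrac12\la Y,\cK^{-1}Y\ra\Big),\label{parent}\\
\widetilde S[U]&=-\frac12\int\la Q^\dagger U,\cK^{-1}Q^\dagger U\ra,\label{dual}
\end{align}
where
\begin{equation}\label{Qdag}
Q^\dagger U=\big(\cD^\dagger W-\ep_0MT\big)-\theta_u\big(\cD^\dagger T+M(B^2)^\dagger W\big).
\end{equation}
Let $\tilde\bs$ be the diagram $\bs$ with its first column replaced by a column of height $\tilde p=d-1-p$. Our main result is that, for every $\bs$ and all real $\Lambda$ and $w$, the following statements hold.

\begin{enumerate}
\item[(i)] Both $S_\bs$ and $\widetilde S$ follow from \eqref{parent}. For $M\neq0$ this requires only the elimination of auxiliary and Stueckelberg fields. For $M=0$ it requires in addition the Poincar\'e lemma.
\item[(ii)] After Hodge dualization and sign changes of the components of $U$, the action $\widetilde S$ is a non-zero multiple of $S_{\tilde\bs}$ with the same $\Lambda$ and $w$.
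\item[(iii)] The action $\widetilde S$ and its gauge transformations are regular as $\Lambda,w\to0$. The limit is a sum of the flat space duals of the massless fields $l$ and of terms without local degrees of freedom.
\end{enumerate}
At the values \eqref{PM} the operators $Q$ and $\cK$ are block diagonal, and the statements hold for each summand separately. We prove (i) and (ii) here and (iii) in Section~3.4.

\paragraph{Proof of (i).} Eliminating $Y$ from \eqref{parent} gives \eqref{action}.

Let $M\neq0$. The transformation $\delta E=Q\xi$ shifts $f$ algebraically, so we set $f=0$. The terms of \eqref{parent} containing $e$ are then $\la\cD^\dagger Y_0-\ep_0MY_1,e\ra$. The pair $(e,Y_1)$ is auxiliary, with $Y_1=\ep_0\cD^\dagger Y_0/M$ and $e=-\ep_0\cK_1^{-1}Y_1/M$. Eliminating it gives the generalization of \eqref{MVaction},
\begin{equation}\label{pure}
S[Y_0]=-\frac12\int\Big(\la Y_0,\cK_0^{-1}Y_0\ra+M^{-2}\la\cD^\dagger Y_0,\cK_1^{-1}\cD^\dagger Y_0\ra\Big).
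\end{equation}
On the other hand, \eqref{dual} is invariant under $\delta U=Q^\dagger U'$, which shifts $W$ algebraically. In the gauge $W=0$, with $Y_0=-\ep_0MT$, it coincides with \eqref{pure}.

Let $M=0$. Then $Q=\cD$ and $\cD^2=0$, so $\cD$ is a flat connection. The field $E$ is a Lagrange multiplier for $\cD^\dagger Y=0$. Locally the solution is $Y=\cD^\dagger U$, and substituting it gives \eqref{dual}.

\paragraph{Proof of (ii).} The diagram $\tilde\bs$ has the same module $V$, and $\tilde y_0=-y_0$. Hence $M$, $\ep_0$ and $\ep_k$ are unchanged. Tildes will denote the other objects built for $\tilde\bs$. Transposition in $V$ sends $P_x$ to $-P_{-x}$, so it sends $B_x$ to $\tilde B_{-x}$.

We use the pairing $[\;,\,]$ and the Hodge star of the $(d+1)$-dimensional exterior algebra. The operator $\theta^a\iota_u$ is an even derivation that annihilates the volume form. Therefore $[\alpha,L\beta]=[(1-\tilde B\iota_u)\alpha,\beta]$, that is,
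$$
[\tilde L\alpha,L\beta]=[\alpha,\beta].
$$
Since $(p+1)+(\tilde p+1)=d+1$, relation \eqref{inv} says that the quadratic forms $\hat\K_{p+1}$ and $\hat\K_{\tilde p+1}$ are inverse to each other with respect to $[\;,\,]$, up to a constant. By \eqref{gauss2} and the last equation, the same is true of $\cK^{(0)}$ and $\tilde\cK^{(0)}$. The star exchanges the components with and without $\theta_u$, so the signs in \eqref{action} contribute only an overall factor $\ep_0$. Thus
\begin{equation}\label{Kdual}
\la*\alpha,\cK^{-1}{*\alpha}\ra=\mathrm{const}\cdot\la\alpha,\tilde\cK\alpha\ra,\qquad\mathrm{const}\neq0 .
\end{equation}

Now put $U=*\tilde E$, where $\tilde E$ has total degree $\tilde p$. Then $Q^\dagger U=\pm*Q^\vee\tilde E$, where $Q^\vee$ is defined by the condition that $[Q^\vee\alpha,\beta]+(-1)^{|\alpha|}[\alpha,Q\beta]$ is a total derivative. Term by term,
$$
\nabla^\vee=\nabla,\qquad B_x^\vee=-\tilde B_{-x},\qquad\theta_u^\vee=-\theta_u,\qquad(B^2\iota_u)^\vee=-\tilde B^2\iota_u .
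$$
Hence
$$
Q^\vee=\nabla+\sum_{x>0}\ep(x)\mu(x)\big(\tilde B_x-\ep(x)\tilde B_{-x}\big)+M\tilde B^2\iota_u+\ep_0M\theta_u .
$$
Multiply the $V_k$ components by $\ep_k$, and the $\theta_u$ components by an additional $-1$. This turns $Q^\vee$ into $\tilde Q$ and preserves $\tilde\cK$. Together with \eqref{Kdual}, this proves (ii).

\subsection{Flat limit}

Let $\Lambda,w\to0$ with the signs $\ep(x)$ fixed, for instance along one of the lines \eqref{PM}. These parameters enter \eqref{dual} only through $\nabla$ and through positive powers of $\mu(x)$ and $M$. The limit is therefore
\begin{equation}\label{limit}
\widetilde S_{fl}=-\frac12\sum_k\ep_k\int\Big(\la d^\dagger W_k,\K_{p+1}^{-1}d^\dagger W_k\ra+\frac{\ep_0}{\beta_k}\la d^\dagger T_k,\K_p^{-1}d^\dagger T_k\ra\Big).
\end{equation}
Apply \eqref{inv} in $d$ dimensions, and let $q_k$ be the number of rows of $k$. By Section~3.1, the terms of \eqref{limit} are of the following kinds, up to non-zero factors.

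\begin{itemize}
\item If $p+q_k\leq d-2$, the $W_k$ term is $S_{d-2-p}[*W_k]$. This is the dual, in the sense of \cite{BCH,BP}, of the massless field $l$ attached to $e_k$.
\item If $p+q_k=d-1$, the $W_k$ term is a total derivative. The corresponding field $e_k$ has no local degrees of freedom either.
\item If $q_k<p$, the $T_k$ term is $S_{d-1-p}[*T_k]$, the dual of the massless field $l$ attached to $f_k$.
\item If $q_k=p$, the $T_k$ term is $S_{d-1-p}[*T_k]$ with $(d-1-p)+q_k=d-1$. It has no local degrees of freedom.
\end{itemize}

By (ii), the action $\widetilde S$ has the gauge symmetries \eqref{gauge} of the diagram $\tilde\bs$. The space of shifts \eqref{Z} does not depend on $\Lambda$ or $w$, and $\tilde Q\to d$. In the limit we therefore obtain all the transformations \eqref{flatgauge} for each term, together with arbitrary shifts of the fields that enter through total derivatives. Thus each of these flat space symmetries is the limit of a symmetry present at finite $\Lambda$ and $w$. This proves (iii).

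For a massive field, the propagating terms of \eqref{limit} reproduce the branching of $\bs$ from $O(d-1)$ to $O(d-2)$. For a massless field, they are dual to the Brink--Metsaev--Vasiliev multiplet \cite{BMV,BIS,AG}. For $\bs=(2)$, the fields $*T$ and $*W$ reduce to the tensors with column heights $[d-2,1]$, $[d-2]$, $[d-3,1]$ and $[d-3]$ found in \cite{BCC}.

\section{Conclusion}

We have shown that dualization of the first column holds off shell in $(A)dS_d$ for bosonic fields of every symmetry type, every mass and every depth. The dual action \eqref{dual} is a sum of two squares of field strengths, and it belongs to the same family as the original action. Its flat limit is obtained by setting the couplings to zero. The negative powers of $\lambda$ in \cite{MV}, and of $M$ in \eqref{pure}, come from the gauge choice $W=0$, which does not exist at $M=0$.

The condition $M=0$ also explains why spin one was left out in \cite{MV}. It holds at $\Delta=d-1-p$, which is the maximal depth in the last row and includes the Maxwell field and all massless $p$-forms. There a differential constraint has to be solved even in curved space, but the result is still given by \eqref{dual}.

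Our statements are classical and concern free bosonic fields. For $M=0$ they hold locally in space-time. The particle content of the radially reduced equations has been taken from the literature. We have not treated fermions, dualization of other columns, boundary conditions or interactions.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix. Operators $K_r(n)$}

The commutation relations of $F_{ab}$ give
\begin{gather*}
[\iota_a,\Theta]=G_a,\qquad[G_a,\Theta]=2\theta_a\Theta,\qquad\{\iota_a,G_b\}=F_{ba},\qquad\{\theta_a,G_b\}=0,\\
\{G_a,G_b\}=\theta_aG_b+\theta_bG_a-2\eta_{ab}\Theta .
\end{gather*}
On 1-forms, $K_1(n)=n(\mathcal G+n-1)$, where $\mathcal G\,\theta_av^a=G_av^a$. The operator $\mathcal G$ is the cross term of the Casimir operator of $\W^1\otimes V$. On the component $\nu'$ it equals
\begin{equation}\label{eigen}
\tfrac12(C_{\nu'}-C_\nu-D+1)=
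\begin{cases}
\nu_i+1-i,&\text{box added to row } i,\\
-(\nu_i+D-1-i),&\text{box removed from row } i .
\end{cases}
\end{equation}

\paragraph{Proof of (K1).} Contract the free index of $X_a$, $G_a$, $\theta_a$, $\iota_a$ with a vector $z$. The relations above give
$$
X(m)X(n)=(m-n+1)\big[\Theta G\iota+(m+n)\Theta\theta\iota+mn\,\theta G-nz^2\Theta\big].
$$
So $X_a(n-1)X_b(n)$ is antisymmetric in $a,b$, and \eqref{Kdef} is well defined. Its invariance is manifest.

To prove symmetry, introduce a second set of anticommuting variables $\phi^a$, and put
$$
\delta=\phi^a\iota_a,\qquad\Xi=\phi^aG_a,\qquad\rho=\phi^a\theta_a,\qquad\Phi=\tfrac12\phi^a\phi^bF_{ab}.
$$
Up to a sign, the generating function of the matrix elements of $K_r(n)$ is the result of applying $r$ operators $\Theta\delta+m\Xi+m(m-1)\rho$ to $1$. The derivation $\delta$ acts by $\delta\Theta=\Xi$, $\delta\Xi=2\Phi$ and $\delta\Phi=\delta\rho=0$. The element $\rho$ is central. Applying $\delta$ twice to $[\Xi,\Theta]=2\rho\Theta$ gives $[\Phi,\Theta]=\rho\Xi$ and $[\Phi,\Xi]=2\rho\Phi$.

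The generating function has equal degrees in $\theta$ and $\phi$. It can therefore be ordered into a combination of monomials $\Theta^i\Xi^j\rho^m\Phi^i$. Transposition reverses the order of factors, exchanges $\theta$ with $\phi$, and sends $F_{ab}$ to $-F_{ab}$. It exchanges $\Theta$ with $\Phi$ and fixes $\Xi$ and $\rho$, so it fixes each monomial.

\paragraph{Proof of (K2).} We have $X_a(1)=\iota_a\Theta$, $X_a(0)=\Theta\iota_a$ and $X_a(n)\Theta=\Theta X_a(n+1)$. By induction these give the first formula of (K2), and also
\begin{equation}\label{integer}
K_r(n)\,\theta_{a_1}\cdots\theta_{a_r}v=\Theta^{r-n}\iota_{a_1}\cdots\iota_{a_r}\Theta^nv,\qquad n=0,1,\dots,r .
\end{equation}
Realize $V$ by polynomials in $q$ vectors $z_i$. Then $\Theta=\sum_{i=1}^q(\theta\cdot z_i)(\theta\cdot\partial_{z_i})$. The $q$ terms commute and square to zero, so $\Theta^{q+1}=0$.

\paragraph{Proof of (K3).} On forms of top degree, $K_D(n)$ is a central element $\Gamma_\nu(n)$ of the enveloping algebra. It is a monic polynomial of degree $2D$ in $n$, whose coefficients are polynomials in the highest weight.

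By \eqref{integer} it vanishes at the integers $0\leq n\leq D$ other than $D/2$. Indeed, $\Theta^n=0$ if $2n>D$, while $D$ interior products annihilate $\Theta^nv$ if $2n<D$. By \eqref{Kdef} it also vanishes whenever $K_1(n)$ has a kernel. For a generic highest weight, \eqref{eigen} shows that this happens at $n=i-\nu_i$ and $n=D-i+\nu_i$, for $1\leq i\leq[D/2]$. Altogether these are $2D$ distinct zeros. So for generic weights, and hence for all weights,
\begin{equation}\label{det}
\Gamma_\nu(n)=\prod_{\substack{0\leq m\leq D\\ m\neq D/2}}(n-m)\ \prod_{i=1}^{[D/2]}(n-i+\nu_i)(n-D+i-\nu_i).
\end{equation}
This is an eigenvalue formula of Capelli type, cf.\ \cite{IU,Mol}.

In the pairing $[\;,\,]$, moving $\Theta$, $G_a$, $\iota_a$, $\theta_a$ from one argument to the other gives
$$
[\alpha,X_a(m)\beta]=(-1)^{|\alpha|}[X_a(1-m)\alpha,\beta],\qquad[\alpha,\theta_a\beta]=(-1)^{|\alpha|}[\theta_a\alpha,\beta].
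$$
Apply these rules to the first $D-r$ factors in the definition of $K_D(n)$. The result is
\begin{equation}\label{laplace}
[K_{D-r}(D-n)\alpha,K_r(n)\beta]=\Gamma_\nu(n)\,[\alpha,\beta].
\end{equation}

Let $q\leq r\leq D-q$. We count the order of the zero of \eqref{det} at $n=r$. By the symmetry $n\to D-n$ we may assume $r\leq D/2$. The first product contributes a simple zero exactly when $r<D/2$. A factor $n-i+\nu_i$ vanishes only for $i=r>q$. A factor $n-D+i-\nu_i$ vanishes only for $i=r=D/2>q$. Hence the order equals the number of strict inequalities among $q\leq r$ and $r\leq D-q$.

By (K2), this is exactly the number of factors $n-r$ removed from the left-hand side of \eqref{laplace} in passing to $\K_r$ and $\K_{D-r}$. Dividing by them and setting $n=r$ gives $[\K_{D-r}\alpha,\K_r\beta]=\Gamma_r[\alpha,\beta]$ with $\Gamma_r\neq0$. Since $\K_r$ is symmetric, this is \eqref{inv}, and it implies that $\K_r$ is invertible.

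\end{document}
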